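\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Sp}{\Sigma_{\p}}
\newcommand{\T}{\mathcal{T}(\Sigma_{\p})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem*{Theo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Minimal diffeomorphisms by length and area]{Minimal diffeomorphisms between hyperbolic cone surfaces by a length--area argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toulisse's theorem on minimal diffeomorphisms between hyperbolic surfaces with cone angles less than $\pi$. Uniqueness is obtained without any relation between the two sets of angles. Both existence and uniqueness rest on one length--area inequality, and no existence theorem for harmonic maps is assumed.
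\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{minimal diffeomorphism} from $(M,g_1)$ to $(N,g_2)$ is one whose graph has zero mean curvature in $(M\times N,g_1\oplus g_2)$. By work of Labourie \cite{La} and Schoen \cite{Sc}, every isotopy class of diffeomorphisms between closed hyperbolic surfaces contains exactly one such map. It has the form $u_2\circ u_1^{-1}$, where $u_1,u_2$ are harmonic diffeomorphisms with the same source and opposite Hopf differentials.

Let $\Sigma$ be a closed connected oriented surface, $\p=\{p_1,\dots,p_n\}\subset\Sigma$ with $n\geq1$, and $\Sp=\Sigma\setminus\p$. Write $\F_\alpha(\Sp)$ for the space of isotopy classes of hyperbolic metrics with a cone point of angle $2\pi\alpha_i$ at each $p_i$. Toulisse extended the theorem of Labourie and Schoen to two metrics with the same cone angles, all less than $\pi$, using anti-de Sitter geometry \cite{T1}. For different angles $2\pi\alpha$ and $2\pi\alpha'$ he proved existence in \cite{T2}, together with uniqueness when $\alpha_i<\alpha_i'$ for all $i$. We prove the following statement, which contains his.

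\begin{Theo}
Let $\alpha,\alpha'\in(0,\frac12)^n$, and let $g_1$ and $g_2$ represent points of $\F_\alpha(\Sp)$ and $\F_{\alpha'}(\Sp)$. Exactly one diffeomorphism $\Psi:(\Sp,g_1)\to(\Sp,g_2)$ isotopic to the identity is minimal. Its graph has smaller area than the graph of any other diffeomorphism isotopic to the identity.
\end{Theo}

The proof in \cite{T2} starts from Gell-Redman's theorem on harmonic maps into cone surfaces \cite{GR}, which relies on the $b$-calculus and a blow-up analysis. It then needs a Hodge-type decomposition on cone surfaces, a version of Mumford's compactness theorem, the Weil--Petersson gradient of the energy and the second variation of area. We use none of these. Their role is taken by the inequality
\[
\int|dx\wedge f^*dy|\ \geq\ \int|dx\wedge dy| ,
\]
where $x+iy$ is a natural coordinate of a quadratic differential and $f$ is isotopic to the identity. It gives the properness of the energy on Teichm\"uller space. Combined with the superadditivity of $\sqrt{\det}$, it shows that minimal graphs strictly minimize area. This in turn is the injectivity needed to produce the harmonic maps by invariance of domain.

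Several of the ideas are known. The inequality above is Teichm\"uller's length--area argument; see \cite{Ga}. Markovi\'c and Mateljevi\'c \cite{MM} applied an inequality of this kind to the uniqueness of harmonic maps. Markovi\'c \cite{Ma} discovered that minimal diffeomorphisms between closed surfaces are unique whatever the curvature. His tool is the ``new main inequality'', which he deduced from the hyperbolic case. Sagman \cite{Sa} proved that inequality on the disc through a Plateau problem in a product of $\mathbb R$-trees. Sagman and \v Sari\'c \cite{SS} extended it to all hyperbolic Riemann surfaces, again using trees, and also sketched arguments that avoid them. Their results give uniqueness among minimal graphs with quasiconformal projections and integrable Hopf differential. Our Proposition \ref{area} is a version of the same phenomenon, stated for area and proved directly. Splitting a conformal part off a metric is an idea of Coron and H\'elein \cite{CH}, also used in \cite{GR}. The parametrization of Teichm\"uller space in Section \ref{harmonic} is that of Wolf \cite{Wo} and Hitchin \cite{Hi}; for cone metrics it is treated with parabolic Higgs bundles by Feng and Xu \cite{FX}. Minimizing the energy over Teichm\"uller space goes back to \cite{SY} and is also the plan of \cite{T2}. What is offered here is the short derivation of the whole theorem from one inequality.

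In Section \ref{cone}, we state the classical results we rely on and prove the area inequality.

In Section \ref{energy}, we show that the energy functional is proper and is realized by harmonic diffeomorphisms.

In Section \ref{minimal}, we deduce the Main Theorem.

\section{Cone metrics and quadratic differentials}\label{cone}

\subsection{Hyperbolic cone surfaces}

Let $\alpha\in(0,\frac12)^n$ satisfy $\chi(\Sigma)+\sum_i(\alpha_i-1)<0$. All isotopies fix the points of $\p$.

\begin{Def}
A \textbf{cone metric of angles $2\pi\alpha$} is a smooth metric of curvature $-1$ on $\Sp$ which, near each $p_i$, is isometric to a neighborhood of $r=0$ in
\[
dr^2+\sinh^2r\,d\theta^2,\qquad r>0,\quad\theta\in\mathbb R/2\pi\alpha_i\mathbb Z .
\]
\end{Def}

Smoothness is no restriction, as a hyperbolic metric is smooth in its isothermal charts. For a metric $g$ of curvature $-1$, the condition at $p_i$ is equivalent (see \cite{FSX}) to
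\begin{equation}\label{conical}
g=e^{2\lambda}|z|^{2\alpha_i-2}|dz|^2,\qquad\lambda\text{ continuous},
\end{equation}
in a conformal coordinate $z$ centered at $p_i$. By the Gauss--Bonnet formula, the area of $g$ depends only on $\alpha$.

\medskip

\textbf{Uniformization.} By a \textbf{conformal structure} we mean a smooth one on $\Sp$ whose ends are punctured discs. The condition on the ends is preserved under a change of bounded dilatation. We write $[g]$ for the conformal class of $g$. The theorem of McOwen \cite{Mc} and Troyanov \cite{Tr} says that \emph{every conformal structure contains exactly one cone metric of angles $2\pi\alpha$.}

\medskip

\textbf{Teichm\"uller space.} Let $\D$ be the group of homeomorphisms of $\Sigma$ that are isotopic to the identity and are smooth diffeomorphisms outside a finite set. Two conformal structures define the same point of $\T$ when some element of $\D$ is conformal from one to the other.

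Let $Q(\cc)$ be the space of holomorphic quadratic differentials on $(\Sp,\cc)$ with $\|\phi\|=\int|\phi|<\infty$, that is, with at most simple poles on $\p$. Away from its zeros, $\phi$ equals $(dx+i\,dy)^2$ in \textbf{natural coordinates}, and the pair $(dx,dy)$ is defined up to sign. We use the following classical facts \cite{Ga}.

\begin{itemize}
\item[(T1)] $\T$ is a connected manifold of dimension $\dim_{\mathbb R}Q(\cc)$. Its topology is given by the Teichm\"uller distance $d$, whose closed balls are compact.
\item[(T2)] If $K=e^{2d(\cc,\cc')}>1$, there are $t\in\D$ and $\psi\in Q(\cc)$ with $\|\psi\|=1$ such that $t^*\cc'=[K\,dx^2+K^{-1}dy^2]$ in the natural coordinates of $\psi$.
\item[(T3)] The only conformal automorphism of $\cc$ in $\D$ is the identity.
\end{itemize}

The hypothesis $\alpha_i<\frac12$ enters through one observation. If $g$ is a cone metric and $\phi\in Q([g])$, then by \eqref{conical}
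\begin{equation}\label{decay}
|\phi|/g=O(|z|^{1-2\alpha_i})\longrightarrow0\quad\text{at }p_i .
\end{equation}

\medskip

\textbf{Energy and area.} Let $g$ be a nonnegative symmetric $2$-tensor, defined almost everywhere. In a conformal coordinate of $\cc$, with Lebesgue measure $d^2z$, write
\[
g=\rho\,|dz|^2+\phi+\bar\phi,\qquad\phi=\varphi\,dz^2 .
\]
We call $\phi$ the \textbf{Hopf differential} of $g$, and define the \textbf{energy} and the \textbf{area} of $g$ by
\[
E(\cc,g)=\int\rho\,d^2z,\qquad A(g)=\int\sqrt{\rho^2-4|\varphi|^2}\,d^2z .
\]
The energy is additive and monotone in $g$. It is multiplied by at most $K$ when $\cc$ is changed with dilatation at most $K$. It is at least $2\|\phi\|$ and at least $A(g)$; when finite, it equals $A(g)$ only if $\phi=0$.

For a map $u:(\Sp,\cc)\to(\Sp,g)$, the Dirichlet energy is $E(\cc,u^*g)$. A diffeomorphism $u$ is harmonic if and only if the Hopf differential of $u^*g$ is holomorphic. Indeed $\partial_{\bar z}\,g(u_z,u_z)=2g(\nabla_{\bar z}u_z,u_z)$, and $\nabla_{\bar z}u_z$ is a real vector. Finally, the graph of $f:(\Sp,g_1)\to(\Sp,g_2)$ has area $A(g_1+f^*g_2)$.

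\subsection{An area inequality}

\begin{lemma}\label{height}
Let $0\neq\phi\in Q(\cc)$ have natural coordinates $(x,y)$, and let $f\in\D$. Then
\[
\int_{\Sp}|dx\wedge f^*dy|=\int_{\Sp}|f^*dy(\partial_y)|\,dx\,dy\ \geq\ \|\phi\| .
\]
\end{lemma}

\begin{proof}
Call $\int_\gamma|dy|$ the \emph{height} of a path $\gamma$. We first recall why a vertical segment $\beta$ has least height among the paths $\gamma$ homotopic to it in $\Sp$ with fixed endpoints. Remove small open polygons around the punctures, disjoint from the homotopy. With the metric $\epsilon^2dx^2+dy^2$, what remains is a compact Euclidean cone surface with polygonal boundary, whose interior cone angles are at least $2\pi$. It is locally CAT(0), so the local geodesic $\beta$ is no longer than $\gamma$ by the Cartan--Hadamard theorem \cite[II.4.1, II.5.6]{BH}. Now let $\epsilon\to0$.

The infimum of heights defines a continuous pseudo-distance $\delta$ on the universal cover of $\Sp$. Lifting an isotopy gives a lift $\tilde f$ of $f$ that commutes with the deck group. Thus $D(a)=\delta(\tilde a,\tilde f(\tilde a))$ is a continuous function of $a\in\Sp$.

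Let $U$ be the set of unit vertical vectors. It is a double cover of $\Sp\setminus\{\phi=0\}$, and we give it the lifted area measure $m$, of mass $2\|\phi\|$. Only finitely many vertical trajectories run into a zero, a puncture or a point where $f$ is not smooth. Off this null set, the vertical flow $T_t$ on $U$ is defined for all time, and it preserves $m$. Put $F(v)=|f^*dy(v)|$, and regard $D$ as a function on $U$. The first paragraph and the triangle inequality for $\delta$ give, for almost every $v$,
\[
L\leq D(v)+\int_0^LF(T_tv)\,dt+D(T_Lv).
\]
With $D_L=\min(1,D/L)$, it follows that
\[
1\leq D_L(v)+\frac1L\int_0^LF(T_tv)\,dt+D_L(T_Lv).
\]
Integration gives $m(U)\leq\int F\,dm+2\int D_L\,dm$. The last term tends to $0$ as $L\to\infty$, by dominated convergence.
\end{proof}

\begin{prop}\label{area}
Let $g_1,g_2$ be Riemannian metrics on $\Sp$ of finite energy for $\cc$, whose Hopf differentials $\phi$ and $-\phi$ are holomorphic. Then
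\[
A(g_1+f^*g_2)>A(g_1+g_2)\qquad\text{for all }f\in\D\setminus\{\id\}.
\]
\end{prop}

\begin{proof}
Finiteness of the energy gives $\phi\in Q(\cc)$. Since $g_j$ is positive definite, $k_j=(\rho_j-2|\varphi|)|dz|^2$ is a continuous metric in the class $\cc$. In the natural coordinates of $\phi$ (with $dx=dy=0$ if $\phi=0$),
\[
g_1=k_1+4\,dx^2,\qquad g_2=k_2+4\,dy^2 .
\]
Nonnegative symmetric $2\times2$ matrices satisfy Minkowski's inequality $\sqrt{\det(a+b)}\geq\sqrt{\det a}+\sqrt{\det b}$. When both are definite, equality means that they are proportional. Applying this twice, and then Lemma \ref{height},
\begin{align*}
A(g_1+f^*g_2)&\geq A(k_1+f^*k_2)+4\int|dx\wedge f^*dy|\\
&\geq A(k_1)+A(k_2)+4\|\phi\|\\
&=\int(\rho_1+\rho_2)\,d^2z=A(g_1+g_2).
\end{align*}
The last quantity is finite. So equality forces $f^*k_2$ to be proportional to $k_1$. Then $f$ is conformal for $\cc$, and $f=\id$ by (T3).
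\end{proof}

\begin{cor}\label{minimizer}
Let $g$ be a Riemannian metric on $\Sp$ with finite energy and holomorphic Hopf differential for $\cc$. Then $E(\cc,f^*g)>E(\cc,g)$ for all $f\in\D\setminus\{\id\}$.
\end{cor}

\begin{proof}
Let $g'=\rho|dz|^2-\phi-\bar\phi$ be the metric obtained from $g$ by changing the sign of $\phi$. Then
\[
E(\cc,g')+E(\cc,f^*g)\geq A(g'+f^*g)>A(g'+g)=E(\cc,g')+E(\cc,g).\qedhere
\]
\end{proof}

\section{The energy functional on $\T$}\label{energy}

For a cone metric $g$ of angles $2\pi\alpha$, set
\[
\E_g(\cc)=\inf_{f\in\D}E(\cc,f^*g).
\]
This depends only on the class of $\cc$ in $\T$. Composing with the map $t$ of (T2) gives
\begin{equation}\label{lipschitz}
\E_g(\cc')\leq e^{2d(\cc,\cc')}\E_g(\cc),\qquad\text{and so}\qquad\E_g(\cc)\leq e^{2d(\cc,[g])}A(g).
\end{equation}
In particular $\E_g$ is finite and continuous. This section proves the following.

\begin{theo}\label{functional}
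The function $\E_g$ is proper on $\T$. For every $\cc$, the infimum $\E_g(\cc)$ is attained by a harmonic quasiconformal diffeomorphism $u:(\Sp,\cc)\to(\Sp,g)$.
\end{theo}

\subsection{Properness of $\E_g$}

The space $Q([g])$ has finite dimension. By \eqref{decay}, there is therefore a constant $C$ with $|\psi|\leq Cg$ for all $\psi\in Q([g])$ of norm $1$. Suppose $K=e^{2d([g],\cc)}>1$, and use (T2) to write $t^*\cc=[K\,dx^2+K^{-1}dy^2]$ in the natural coordinates of such a $\psi$. Note that $g\geq C^{-1}dy^2$. For $u\in\D$ and $f=u\circ t$, we get
\[
E(\cc,u^*g)=E(t^*\cc,f^*g)\geq\frac K{2C}\int|f^*dy(\partial_y)|^2\,dx\,dy\geq\frac K{2C},
\]
by the Cauchy--Schwarz inequality and Lemma \ref{height}. Hence $\E_g(\cc)\geq e^{2d([g],\cc)}/2C$, and $\E_g$ is proper by (T1).

\subsection{Harmonic diffeomorphisms}\label{harmonic}

Fix $\cc$, and let $h$ be the cone metric of angles $2\pi\alpha$ in $\cc$. For each $\phi\in Q(\cc)$ we construct a cone metric with Hopf differential $\phi$. We then show that all cone metrics of these angles arise in this way, up to isotopy. By \eqref{decay}, the function $q=|\phi|/h$ is continuous on $\Sigma$ and vanishes on $\p$. Our Laplacians are nonpositive operators.

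\begin{lemma}\label{bochner}
There is a unique bounded smooth function $w\geq0$ on $\Sp$ with
\begin{equation}\label{pde}
\Delta_hw=e^{2w}-q^2e^{-2w}-1 .
\end{equation}
The Beltrami differential $\mu=\bar\phi/(e^{2w}h)$ satisfies $\sup|\mu|<1$, and it depends continuously on $\phi$ in the uniform norm.
\end{lemma}

\begin{proof}
The constant $0$ is a subsolution and a large constant $M$ is a supersolution. So on each compact smooth subdomain of $\Sp$ there is a solution with values in $[0,M]$. By interior estimates, a subsequence along an exhaustion converges to a solution on $\Sp$.

Let $w,w'\geq0$ be bounded solutions for $\phi,\phi'$. Put $\epsilon=\sup|q^2-q'^2|$ and $v=w-w'-\epsilon/2$. Where $v>0$, we have $\Delta_hv\geq2(w-w')-\epsilon>0$. Thus $\max(v,0)$ is bounded and subharmonic on a compact Riemann surface minus finitely many points. It is therefore constant, and the strict inequality makes the constant $0$. By symmetry $|w-w'|\leq\epsilon/2$, which gives uniqueness and continuity.

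Suppose $\phi\neq0$. The function $|\mu|=qe^{-2w}$ is continuous on $\Sigma$ and vanishes on $\p$. Away from the zeros of $\phi$ we have $\Delta_h\log q=-2$, so
\[
\Delta_h\log|\mu|=2e^{2w}(|\mu|^2-1).
\]
At a maximum point of $|\mu|$, this gives $|\mu|\leq1$. If the maximum were $1$, the strong maximum principle would give $|\mu|\equiv1$, which is false near $\p$.
\end{proof}

In a conformal coordinate, write $e^{2w}h=e^{2s}|dz|^2$ and $\phi=\varphi\,dz^2$. Define
\[
g_\phi=e^{2s}|dz+\mu\,d\bar z|^2=\big(e^{2s}+|\varphi|^2e^{-2s}\big)|dz|^2+\phi+\bar\phi .
\]
This is a Riemannian metric on $\Sp$ with Hopf differential $\phi$. It is bounded above and below by constant multiples of $h$, so it has finite energy and bounded dilatation with respect to $\cc$.

\begin{lemma}
The metric $g_\phi$ is a cone metric of angles $2\pi\alpha$.
\end{lemma}

\begin{proof}
With the Euclidean Laplacian $\Delta$, equation \eqref{pde} reads
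\[
\Delta s=e^{2s}-|\varphi|^2e^{-2s}.
\]
We have $g_\phi=|\vartheta|^2$ for $\vartheta=e^sdz+e^{-s}\bar\varphi\,d\bar z$. Since $\varphi$ is holomorphic, $d\vartheta=(\bar\partial s-\partial s)\wedge\vartheta$. So $g_\phi$ has the same connection form as $e^{2s}|dz|^2$, and hence the same curvature form $-\Delta s\,d^2z$. Its area form is $(e^{2s}-|\varphi|^2e^{-2s})\,d^2z$. Its curvature is therefore $-1$.

Now let $z$ be centered at $p_i$, and write $s=\lambda+(\alpha_i-1)\log|z|$. The function $\lambda$ is bounded, and $\Delta\lambda=O(|z|^{2\alpha_i-2})$ lies in $L^k$ for some $k>1$. So $\lambda$ differs from a $W^{2,k}$ potential by a bounded harmonic function, and it is H\"older continuous across $0$. As $\alpha_i<\frac12$ and $z\varphi$ is holomorphic, the function
\[
\mu=\overline{z\varphi}\cdot z|z|^{-2\alpha_i}\cdot e^{-2\lambda}
\]
is also H\"older continuous, with $\mu(0)=0$. The theorem on isothermal coordinates for H\"older coefficients \cite{Ch} gives a $C^1$ coordinate $\zeta$ with $\zeta(0)=0$, $\zeta_z\neq0$ and $d\zeta=\zeta_z(dz+\mu\,d\bar z)$. Then $g_\phi=e^{2s}|\zeta_z|^{-2}|d\zeta|^2$, and $|\zeta/z|\to|\zeta_z(0)|$ as $z\to0$. So $g_\phi$ has the form \eqref{conical} in the coordinate $\zeta$.
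\end{proof}

\begin{prop}\label{onto}
The map $W:Q(\cc)\to\T$, $\phi\mapsto[g_\phi]$, is bijective.
\end{prop}

\begin{proof}
The map is continuous by Lemma \ref{bochner}, because $[g_\phi]$ has Beltrami differential $\mu$.

If $W(\phi)=W(\phi')$, uniqueness in the uniformization theorem gives $f\in\D$ with $g_\phi=f^*g_{\phi'}$. Unless $f=\id$, Corollary \ref{minimizer} says that each of the two metrics has greater energy than the other. So $f=\id$ and $\phi=\phi'$.

By Corollary \ref{minimizer} and \eqref{lipschitz},
\[
2\|\phi\|\leq E(\cc,g_\phi)=\E_{g_\phi}(\cc)\leq e^{2d(\cc,W(\phi))}A(g_\phi).
\]
Since $A(g_\phi)$ does not depend on $\phi$, the map $W$ is proper, and its image is closed. The image is open by invariance of domain, and $\T$ is connected.
\end{proof}

We can now finish the proof of Theorem \ref{functional}. By Proposition \ref{onto} and the uniformization theorem, there are $\phi\in Q(\cc)$ and a diffeomorphism $u$ of $\Sp$, isotopic to the identity, with $u^*g=g_\phi$. It is harmonic because $\phi$ is holomorphic, and quasiconformal because $\sup|\mu|<1$. It attains $\E_g(\cc)$ by Corollary \ref{minimizer}.\qed

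\section{Minimal diffeomorphisms between cone surfaces}\label{minimal}

Let $g_1$ and $g_2$ be as in the Main Theorem. We use the standard fact that a conformal immersion of a surface is minimal if and only if it is harmonic.

\subsection{Existence}

\begin{prop}
There is a minimal diffeomorphism $(\Sp,g_1)\to(\Sp,g_2)$ isotopic to the identity.
\end{prop}

\begin{proof}
The function $\E=\E_{g_1}+\E_{g_2}$ is continuous, nonnegative and proper, so it attains its minimum at some $\cc$. Let $u_j:(\Sp,\cc)\to(\Sp,g_j)$ be given by Theorem \ref{functional}, and put $G=u_1^*g_1+u_2^*g_2$. This metric has bounded dilatation with respect to $\cc$, so $[G]$ defines a point of $\T$. Then
\[
E(\cc,G)=\E(\cc)\leq\E([G])\leq E([G],G)=A(G),
\]
which forces the Hopf differential of $G$ to vanish. Hence $(u_1,u_2)$ is a conformal harmonic embedding, and its image is the graph of $\Psi=u_2\circ u_1^{-1}$.
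\end{proof}

\begin{rem}
Suppose $\alpha=\alpha'$. Then $u_1^*g_1=g_\phi$ and $u_2^*g_2=g_{-\phi}$ come from the same solution of \eqref{pde}, so they have the same area form. Thus $\Psi$ preserves area, and we recover the minimal Lagrangian map of \cite{T1}.
\end{rem}

\subsection{Uniqueness}

We assume no regularity of minimal diffeomorphisms at the cone points. In the interior they are smooth, by elliptic regularity. The next lemma gives all the control that is needed.

\begin{lemma}\label{ends}
Let $\Psi$ be a minimal diffeomorphism isotopic to the identity, and let $G=g_1+\Psi^*g_2$. Then the ends of $(\Sp,[G])$ are punctured discs, and $A(G)<\infty$.
\end{lemma}

\begin{proof}
Let $r_j$ be the distance to $p_i$ for $g_j$. In the cone model, $\operatorname{Hess}r_j^2\geq2g_j$. So near $(p_i,p_i)$ the function $R=r_1^2+r_2^2$ on the product satisfies $\operatorname{Hess}R\geq2(g_1\oplus g_2)$ and $|\nabla R|^2=4R$. Its restriction to the minimal graph, which we identify with $(\Sp,G)$, therefore satisfies
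\[
\Delta_GR\geq4,\qquad\Delta_G\log R=\frac{\Delta_GR}R-\frac{|\nabla R|^2}{R^2}\geq0 .
\]
Moreover $R\to0$ at $p_i$.

Identify a neighborhood of this end conformally with $\{a<|z|<b\}$, the end being $|z|\to a$. The mean of $\log R$ over the circle $|z|=e^t$ is a convex function of $t$, and it tends to $-\infty$ as $t\to\log a$. This is possible only if $a=0$. The bounded subharmonic function $R$ then extends subharmonically across $z=0$. So $\Delta_GR$ has finite integral near $p_i$, and $\Delta_GR\geq4$ shows that the area is finite there.
\end{proof}

\begin{prop}
Let $\Psi:(\Sp,g_1)\to(\Sp,g_2)$ be a minimal diffeomorphism isotopic to the identity. For every other diffeomorphism $\Psi'$ isotopic to the identity, the graph of $\Psi'$ has strictly larger area than the graph of $\Psi$. In particular, $\Psi'$ is not minimal.
\end{prop}

\begin{proof}
Let $\cc=[g_1+\Psi^*g_2]$. By Lemma \ref{ends}, this is a conformal structure for which $g_1$ and $\Psi^*g_2$ have finite energy. The map $(\id,\Psi)$ is conformal and harmonic, so the Hopf differentials of these two metrics are opposite and holomorphic. Proposition \ref{area}, applied to them with $f=\Psi^{-1}\circ\Psi'$, gives
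\[
A(g_1+\Psi'^*g_2)>A(g_1+\Psi^*g_2).
\]
If $\Psi'$ were minimal, the reverse inequality would hold as well.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
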